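\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\clspan}{\overline{\operatorname{span}}}
\newcommand{\ebar}{{\overline{e}}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\KK{\mathcal{K}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

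\begin{document}

\title[Directed graphs of groups and Kirchberg algebras]{Short proofs of Wu's theorems on directed graphs of groups and Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that the $C^*$-algebra of a directed graph of groups is Morita equivalent to a crossed product over the boundary of its Bass--Serre tree, and that every stable UCT Kirchberg algebra has both of these forms. We give short proofs of the two theorems by working with the graph algebra of the tree. The arguments use no inverse semigroups, groupoid $C^*$-algebras, amenable actions or Baum--Connes theory.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra defined by combinatorial data can often be described dynamically by passing to a universal cover. The model result is due to Kumjian and Pask \cite{KP}, who showed that a graph algebra is Morita equivalent to the crossed product for the fundamental group of the graph acting on the boundary of the covering tree.

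When a group acts on a tree with non-trivial stabilisers, the appropriate quotient is a \textit{graph of groups} \cite{Serre, Bass}. The $C^*$-algebras of undirected graphs of groups are studied in \cite{Okayasu, BMPST, MR}. Wu \cite{Wu} defined a $C^*$-algebra $C^*(\GG_+)$ for a \textit{directed} graph of groups $\GG_+$ and proved two main theorems about it. In this paper we give simpler proofs of both, in their original generality. The definitions, and the general facts that we quote, are in Section~\ref{sec:background}. The first theorem is \cite[Theorem~5.1]{Wu}.

\begin{introthm}[Theorem~\ref{thm:morita}] \label{thm:A}
If $\GG_+ = (\Gamma_+, G)$ is a connected, countable, row-finite directed graph of groups without sources, then for every vertex $x$ the algebras $C^*(\GG_+)$ and $C_0(\partial X_{\GG_+,x}) \rtimes \pi_1(\GG,x)$ are Morita equivalent.
\end{introthm}

The proof in \cite{Wu} passes from $C^*(\GG_+)$ to the algebra of a left cancellative category, then to the tight groupoid of an inverse semigroup, and then through an equivalence of groupoids. In Section~\ref{sec:morita} we replace this chain by one intermediate algebra,
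\[ D = C^*(T) \rtimes \pi_1(\GG,x), \]
where $C^*(T)$ is the ordinary graph algebra of the tree $T = X_{\GG_+,x}$. This is the route that Kumjian and Pask took for free actions, and the comparison of $C^*(T)$ with $C_0(\partial T)$ is theirs. What we add is that freeness is unnecessary. The relations of $C^*(\GG_+)$ are exactly what is needed for Mackey's induced representations to carry a Cuntz--Krieger $T$-family, and this makes $C^*(\GG_+)$ a full hereditary subalgebra of $D$.

The second theorem, \cite[Theorem~6.2]{Wu}, concerns Kirchberg algebras that satisfy the Universal Coefficient Theorem (UCT). Earlier models of these algebras include those in \cite{Rordam, Spielberg, Katsura, Katsura2}. Wu's models are crossed products of commutative algebras, and Buss and Kranz \cite{BK} have since used them to present the unital UCT Kirchberg algebras by partial actions.

\begin{introthm}[Theorem~\ref{thm:kirchberg}] \label{thm:B}
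For each stable UCT Kirchberg algebra $A$ one can find a connected, countable, row-finite directed graph of infinite cyclic groups $\GG_+$ without sources for which
\[ A \cong C^*(\GG_+) \cong C_0(\partial X_{\GG_+,x}) \rtimes \pi_1(\GG,x) \quad \text{for every vertex } x. \]
\end{introthm}

In \cite{Wu}, the $K$-theory of the crossed product is taken from \cite{BSTW}. There it rests on a decomposition of the kind found by Cuntz, Echterhoff and Li \cite{CEL}, and hence on the Baum--Connes conjecture with coefficients. Criteria for amenability, minimality, topological freeness and local contractivity also come from \cite{BSTW}, and the UCT from \cite{Tu}. Our proof, in Section~\ref{sec:kirchberg}, needs none of these. Filtering the tree by levels shows that $D$ is the crossed product by $\Z$ of an increasing union of algebras Morita equivalent to $C_0(\Gamma^0 \times \T)$. This one description gives nuclearity, the UCT, the $K$-groups, and the equality of full and reduced crossed products. Simplicity and pure infiniteness then follow from strong connectivity and a single loop in the graph.

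Several of the techniques are borrowed. The $K$-theory calculation follows the method used for Cuntz--Krieger algebras in \cite{PR}, and the decomposition of $D$ resembles R{\o}rdam's crossed product models \cite{Rordam}. The compression argument for pure infiniteness is the usual one \cite{AS, LS}. Our matrices are a variant of those in \cite[Construction~6.9]{Wu}, which derive from Katsura's \cite{Katsura}, and the distinguished loop has a counterpart in \cite{Katsura2}. We do not recover the category and groupoid models of \cite{Wu}, and we prove its auxiliary Propositions~6.5 and~6.6 only in cases sufficient for Theorem~\ref{thm:B}.

\section{Background} \label{sec:background}

We fix our conventions for trees in Section~\ref{subsec:trees} and for graphs of groups in Section~\ref{subsec:gogs}. Section~\ref{subsec:facts} lists the $C^*$-algebraic theorems that we quote.

\subsection{Directed trees} \label{subsec:trees}

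A directed graph, with range and source maps $r$ and $s$, is \textit{row-finite} if every $r^{-1}(v)$ is finite, and has \textit{no sources} if every $r^{-1}(v)$ is non-empty. Let $T$ be a countable graph with these properties whose underlying undirected graph is a tree.

For an edge $f$, we call $s(f)$ a \textit{child} of $r(f)$. A vertex may be a child of many vertices. We write $a \leq c$ if $c$ is reached from $a$ by passing to a child zero or more times, and $[a,b]$ for the undirected geodesic between $a$ and $b$. As $T$ is a tree, there is a \textit{level} function $\lev \colon T^0 \to \Z$, unique up to an additive constant, with $\lev(s(f)) = \lev(r(f)) + 1$ for all $f$.

A \textit{ray} is a sequence $(a_i)_{i \geq 0}$ in which each $a_{i+1}$ is a child of $a_i$. The \textit{boundary} $\partial T$ is the set of rays modulo having a common tail. The \textit{cylinder} $Z(a)$ consists of the classes of rays starting at $a$. Cylinders and their differences generate the topology of $\partial T$.

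\begin{lemma} \label{lem:cylinders}
Let $a, b \in T^0$.
\begin{enumerate}[(1)]
\item $Z(a)$ is non-empty, and is the disjoint union of the cylinders of the children of $a$.
\item If $Z(a) \cap Z(b)$ is non-empty, then it equals $Z(c)$ for a vertex $c$ such that $d \leq c$ for all $d \in [a,b]$.
\item $\partial T$ is Hausdorff, and the cylinders form a basis of compact open sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Two rays from $a$ that separate never meet again, which gives (1). If a ray from $a$ is equivalent to a ray from $b$, then their initial segments up to the first common vertex $c$ make up $[a,b]$. So $c$ is the vertex of greatest level on $[a,b]$, whichever rays were chosen, and (2) follows. By (1) and (2), intersections and differences of cylinders are finite unions of cylinders. Hence the cylinders form a basis of clopen sets, and $Z(a)$ is the inverse limit of the finite sets $\{c \geq a : \lev(c) = k\}$, $k \geq \lev(a)$. This gives (3).
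\end{proof}

A \textit{Cuntz--Krieger $T$-family} consists of mutually orthogonal projections $p_a$, $a \in T^0$, and partial isometries $t_f$, $f \in T^1$, with
\[ t_f^* t_f = p_{s(f)} \qquad \text{and} \qquad p_a = \sum_{r(f) = a} t_f t_f^*. \]
The \textit{graph algebra} $C^*(T)$ is generated by a universal such family, in which every $p_a$ is non-zero \cite{Raeburn}.

\subsection{Directed graphs of groups and their $C^*$-algebras} \label{subsec:gogs}

A \textit{directed graph of groups} $\GG_+ = (\Gamma_+, G)$ consists of a connected directed graph $\Gamma_+ = (\Gamma^0, \Gamma_+^1, r, s)$, groups $G_v$ and $G_e$ for its vertices and edges, and monomorphisms $\alpha_e \colon G_e \to G_{r(e)}$ and $\alpha_\ebar \colon G_e \to G_{s(e)}$. We always take $\GG_+$ to be \textit{countable} and \textit{row-finite} with \textit{no sources}. This means that the graph and the groups are countable, that $\Gamma_+$ is row-finite with no sources, and that each $G_{r(e)}/\alpha_e(G_e)$ is finite. Let $\Sigma_e \ni 1$ be a transversal for this coset space.

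\begin{defin}[{\cite[Definition~4.1]{Wu}}]
The algebra $C^*(\GG_+)$ is universal for partial isometries $s_e$, $e \in \Gamma_+^1$, and representations $h \mapsto u_{v,h}$ of the groups $G_v$ by partial unitaries, subject to:
\begin{enumerate}[(R1)]
\item the projections $u_{v,1}$ are mutually orthogonal;
\item $u_{r(e),\alpha_e(h)} s_e = s_e u_{s(e),\alpha_\ebar(h)}$ for $h \in G_e$;
\item $s_e^* s_e = u_{s(e),1}$;
\item $u_{v,1} = \sum_{r(e) = v} \sum_{h \in \Sigma_e} u_{v,h} s_e s_e^* u_{v,h}^*$.
\end{enumerate}
\end{defin}

By (R2) and (R3) we have $s_e = u_{r(e),1} s_e u_{s(e),1}$. So the finite sums of the $u_{v,1}$ form an approximate identity.

The \textit{fundamental groupoid} $F(\GG)$ has object set $\Gamma^0$. It is generated by the groups $G_v$ and an invertible arrow $e$ from $s(e)$ to $r(e)$ for each edge, with relations $\alpha_e(h) e = e \alpha_\ebar(h)$. Its isotropy group at $x$ is the \textit{fundamental group} $\pi_1(\GG,x)$. This countable group acts by left multiplication on the following directed graph $X_{\GG_+,x}$. The vertices over $v$ are the cosets $\gamma G_v$ with $\gamma \in x F(\GG) v$. The edges over $e$ are the cosets $\gamma \alpha_e(G_e)$ with $\gamma \in x F(\GG) r(e)$, and such an edge has range $\gamma G_{r(e)}$ and source $\gamma e G_{s(e)}$. By Bass--Serre theory \cite{Serre, Bass}, the groups $G_v$ embed in $F(\GG)$ and $X_{\GG_+,x}$ is a tree. It is called the \textit{directed Bass--Serre tree}.

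\begin{notation} \label{not:lifts}
Fix any $x \in \Gamma^0$, and write $\Pi = \pi_1(\GG,x)$ and $T = X_{\GG_+,x}$. Choose $\gamma_v \in x F(\GG) v$ for each $v$, and regard $G_v$ as a subgroup of $\Pi$ via $h \mapsto \gamma_v h \gamma_v^{-1}$. Put
\[ \tilde v = \gamma_v G_v \in T^0, \qquad \tilde e = \gamma_{r(e)} \alpha_e(G_e) \in T^1, \qquad \tau_e = \gamma_{r(e)} e \gamma_{s(e)}^{-1} \in \Pi. \]
The $\tilde v$ and $\tilde e$ represent the $\Pi$-orbits of vertices and edges, their stabilisers are $G_v$ and $\alpha_e(G_e)$, and
\begin{equation} \label{eq:lifts}
r(\tilde e) = \widetilde{r(e)}, \qquad s(\tilde e) = \tau_e \widetilde{s(e)}, \qquad \alpha_e(h) \tau_e = \tau_e \alpha_\ebar(h).
\end{equation}
The edges with range $\tilde v$ are the distinct edges $h \tilde e$, where $r(e) = v$ and $h \in \Sigma_e$. In particular, $T$ is row-finite with no sources.
\end{notation}

\subsection{General results on $C^*$-algebras} \label{subsec:facts}

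In the following list, all algebras are separable and $\sim$ denotes Morita equivalence. A simple algebra is \textit{purely infinite} if each non-zero hereditary subalgebra contains an infinite projection, and is a \textit{Kirchberg algebra} if it is also nuclear.

\begin{enumerate}[(F1)]
\item A full hereditary subalgebra of $A$ is Morita equivalent to $A$ and has non-zero intersection with every non-zero ideal, and its inclusion induces an isomorphism in $K$-theory. Morita equivalence is the same as stable isomorphism, and it preserves $K$-theory and the property of being simple and purely infinite \cite{Brown, BGR, Rordam}.
\item If a countable group acts compatibly on $A$, $B$ and an $A$--$B$ imprimitivity bimodule, then the full crossed products of $A$ and $B$ are Morita equivalent, and so are the reduced ones \cite{Combes}.
\item The class of nuclear algebras satisfying the UCT contains the commutative algebras. It is closed under stable isomorphism, countable inductive limits, and crossed products by $\Z$ \cite{RS}.
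\item For an automorphism $\beta$ of $A$ and $i = 0, 1$, there is an exact sequence \cite{PV}
\[ 0 \to \coker(1 - K_i(\beta)) \to K_i(A \rtimes_\beta \Z) \to \ker(1 - K_{1-i}(\beta)) \to 0. \]
\item A non-unital, simple, purely infinite algebra is stable \cite{Zhang}.
\item Stable UCT Kirchberg algebras with isomorphic $K_0$-groups and isomorphic $K_1$-groups are isomorphic \cite{Kirchberg, Phillips}.
\end{enumerate}

\section{The directed Bass--Serre theorem for $C^*$-algebras} \label{sec:morita}

Our goal in this section is Theorem~\ref{thm:A}, which reads as follows in Notation~\ref{not:lifts}.

\begin{thm} \label{thm:morita}
We have $C^*(\GG_+) \sim C_0(\partial T) \rtimes \Pi$.
\end{thm}

The group $\Pi$ acts on $C^*(T)$ by permuting the generators. We put $D = C^*(T) \rtimes \Pi$, and we write $w_g$ for the canonical unitary multipliers of any crossed product. We compare $D$ with the right-hand side of the theorem in Section~\ref{subsec:tree algebra}, and with the left-hand side in Section~\ref{subsec:induction}.

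\subsection{The graph algebra of the tree} \label{subsec:tree algebra}

For $a \leq c$, let $t_{a,c} = t_{f_1} \cdots t_{f_j}$, where $f_1 \dots f_j$ is the directed path with range $a$ and source $c$, and $t_{c,c} = p_c$. For $k \in \Z$ put
\[ \FF_k = \clspan \{ t_{a,c} t_{b,c}^* : a, b \leq c,\ \lev(c) = k \}. \]

\begin{lemma} \label{lem:filtration}
The $\FF_k$ are increasing $C^*$-subalgebras with dense union in $C^*(T)$. Each $\FF_k$ is a direct sum of algebras of compact operators, one for each vertex $c$ of level $k$, and $p_c$ is a minimal projection in the summand for $c$.
\end{lemma}

\begin{proof}
If $\lev(c) = \lev(d)$, the Cuntz--Krieger relations give $t_{a,c}^* t_{b,d} = \delta_{a,b} \delta_{c,d}\, p_c$. So the spanning elements of $\FF_k$ form mutually orthogonal systems of matrix units, one for each $c$. We have $t_{a,c} t_{b,c}^* = \sum_d t_{a,d} t_{b,d}^*$, summed over the children $d$ of $c$, so $\FF_k \subseteq \FF_{k+1}$. Finally, $\FF_{\lev(c)}$ contains $p_c$ and every $t_f$ with $s(f) = c$.
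\end{proof}

The next result goes back to \cite[Section~4]{KP}. We include a direct proof.

\begin{prop} \label{prop:boundary}
We have $D \sim C_0(\partial T) \rtimes \Pi$ and $C^*(T) \rtimes_r \Pi \sim C_0(\partial T) \rtimes_r \Pi$.
\end{prop}

\begin{proof}
The group $\Pi$ acts on the full Hilbert $C_0(\partial T)$-module $\EE = \bigoplus_{a \in T^0} C(Z(a))$ by $(g \varphi)_{ga} = \varphi_a \circ g^{-1}$. With $\theta_{a,b}$ denoting matrix units, its algebra of compact operators is
\[ \KK(\EE) = \clspan \{ \varphi\, \theta_{a,b} : a, b \in T^0,\ \varphi \in C(Z(a) \cap Z(b)) \}. \]
By Lemma~\ref{lem:cylinders}(1), the elements $1_{Z(a)} \theta_{a,a}$ and $1_{Z(s(f))} \theta_{r(f),s(f)}$ form a Cuntz--Krieger $T$-family. They define an equivariant homomorphism $\rho \colon C^*(T) \to \KK(\EE)$ with
\[ \rho(t_{a,c} t_{b,c}^*) = 1_{Z(c)} \theta_{a,b}. \]
By Lemma~\ref{lem:cylinders}, the functions $1_{Z(c)}$ with $c \geq a, b$ span a dense subspace of $C(Z(a) \cap Z(b))$, so $\rho$ is surjective. It is non-zero on every simple summand of every $\FF_k$, so it is isometric by Lemma~\ref{lem:filtration}. Now apply (F2) to $\EE$.
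\end{proof}

\subsection{Induced representations} \label{subsec:induction}

We now locate $C^*(\GG_+)$ inside $D$.

\begin{prop} \label{prop:corner}
The formulae $\Phi(u_{v,h}) = p_{\tilde v} w_h$ and $\Phi(s_e) = t_{\tilde e} w_{\tau_e}$ define an isomorphism of $C^*(\GG_+)$ onto a full hereditary subalgebra of $D$.
\end{prop}

\begin{proof}
As $G_v$ fixes $\tilde v$, the map $h \mapsto p_{\tilde v} w_h$ is a representation by partial unitaries, and (R1) is clear. Relations (R2) and (R3) follow from \eqref{eq:lifts}, since $\alpha_e(G_e)$ fixes $\tilde e$. Relation (R4) is the Cuntz--Krieger relation at $\tilde v$. So $\Phi$ exists. Let $C$ be its image.

The product $p_{\tilde v} w_g p_{\tilde v'} = p_{\tilde v} p_{g \tilde v'} w_g$ vanishes unless $v = v'$ and $g \in G_v$, in which case it equals $\Phi(u_{v,g})$. The finite sums of the $p_{\tilde v}$ form an approximate identity for $C$, so
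\begin{equation} \label{eq:absorb}
C w_g C \subseteq C \qquad \text{for all } g \in \Pi.
\end{equation}
Hence the closed span of the sets $w_g C w_{g'}$ is a $C^*$-subalgebra of $D$. It contains all $p_a w_g$ and $t_f w_g$, so it is $D$. Thus $C$ is full, and \eqref{eq:absorb} gives $CDC \subseteq C$, so $C$ is hereditary.

For injectivity, represent $C^*(\GG_+)$ faithfully on $H = \bigoplus_v H_v$, where $H_v = u_{v,1} H$. For a vertex $a$ over $v$, let $\widetilde H_a$ be the set of symbols $[g, \eta]$, with $g \tilde v = a$ and $\eta \in H_v$, modulo
\[ [gh, \eta] = [g, u_{v,h} \eta] \qquad (h \in G_v). \]
Each choice of $g$ identifies $\widetilde H_a$ with $H_v$, and all choices give the same Hilbert space structure. The group $\Pi$ acts unitarily on $\widetilde H = \bigoplus_{a \in T^0} \widetilde H_a$ by $W_{g'} [g, \eta] = [g'g, \eta]$. Let $P_a$ be the projection onto $\widetilde H_a$. For an edge $f = g \tilde e$, define $V_f \colon \widetilde H_{s(f)} \to \widetilde H_{r(f)}$ by
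\[ V_f [g \tau_e, \eta] = [g, s_e \eta] \qquad (\eta \in H_{s(e)}), \]
and extend it by zero. Replacing $g$ by $g \alpha_e(h)$ turns the two symbols into $[g \tau_e, u_{s(e),\alpha_\ebar(h)} \eta]$ and $[g, u_{r(e),\alpha_e(h)} s_e \eta]$. So $V_f$ is well defined by (R2), and $W_g V_f W_g^* = V_{gf}$ for all $g \in \Pi$.

By (R3), $V_f^* V_f = P_{s(f)}$. For $r(e) = v$ and $h \in \Sigma_e$, the range of $V_{h \tilde e}$ is $[1, u_{v,h} s_e H_{s(e)}]$. So (R4) gives $P_a = \sum_{r(f) = a} V_f V_f^*$ for $a = \tilde v$, and by translation for every $a$. Hence $(P, V, W)$ defines a representation $\sigma$ of $D$. The essential subspace of $\sigma \circ \Phi$ is $\bigoplus_v \widetilde H_{\tilde v}$, and
\[ \sigma(\Phi(u_{v,h})) [1, \eta] = [1, u_{v,h} \eta], \qquad \sigma(\Phi(s_e)) [1, \eta] = [1, s_e \eta]. \]
So on this subspace $\sigma \circ \Phi$ is a copy of the faithful representation on $H$, and $\Phi$ is injective.
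\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
Proposition~\ref{prop:corner} and (F1) give $C^*(\GG_+) \sim D$, and Proposition~\ref{prop:boundary} gives $D \sim C_0(\partial T) \rtimes \Pi$.
\end{proof}

\section{Realising the stable UCT Kirchberg algebras} \label{sec:kirchberg}

We turn to Theorem~\ref{thm:B}.

\begin{thm} \label{thm:kirchberg}
For each stable UCT Kirchberg algebra $A$ there is a directed graph of infinite cyclic groups $\GG_+$, as in Section~\ref{subsec:gogs}, such that $A \cong C^*(\GG_+) \cong C_0(\partial T) \rtimes \Pi$ for every choice of base vertex.
\end{thm}

In Section~\ref{subsec:cyclic} we compute $K$-theory and give a condition that yields stable Kirchberg algebras. In Section~\ref{subsec:construction} we build the graph.

\subsection{Directed graphs of infinite cyclic groups} \label{subsec:cyclic}

From now on all vertex and edge groups are $\Z$.

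\begin{notation}
We specify $\GG_+$ by giving each edge $e$ a \textit{label} $(n_e, m_e)$, with $n_e \geq 1$ and $m_e \neq 0$. The maps $\alpha_e$ and $\alpha_\ebar$ are multiplication by $n_e$ and $m_e$. Define row-finite matrices by
\[ N_{v,v'} = \sum_{r(e) = v,\ s(e) = v'} n_e, \qquad M_{v,v'} = \sum_{r(e) = v,\ s(e) = v'} m_e. \]
They act on the group $\Z[\Gamma^0]$ of finitely supported row vectors.

Let $z_{\tilde v} \in \Pi$ be the positive generator of $G_v$, and put $z_{g \tilde v} = g z_{\tilde v} g^{-1}$. This is well defined because $G_v$ is abelian, and $z_a$ generates the stabiliser of $a$. If $a$ lies over $r(e)$, then $z_a$ cyclically permutes the $n_e$ edges over $e$ with range $a$. If $b$ is the source of one of them, then \eqref{eq:lifts} gives
\begin{equation} \label{eq:BS}
z_a^{n_e} = z_b^{m_e}.
\end{equation}

By uniqueness of the level function, there is a homomorphism $\chi \colon \Pi \to \Z$ with $\lev(ga) = \lev(a) + \chi(g)$. Its kernel $\Pi_0$ contains every $z_a$. A \textit{loop} is an edge $\ell$ with $r(\ell) = s(\ell)$. For a loop, \eqref{eq:lifts} shows that $\chi(\tau_\ell) = 1$.
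\end{notation}

\begin{prop} \label{prop:structure}
Suppose that $\Gamma_+$ has a loop $\ell$. Then $D$ is nuclear, satisfies the UCT, and equals $C^*(T) \rtimes_r \Pi$. If $1 - N$ and $1 - M$ are injective, then
\[ K_0(D) \cong \coker(1 - N) \qquad \text{and} \qquad K_1(D) \cong \coker(1 - M). \]
\end{prop}

\begin{proof}
Put $\tau = \tau_\ell$. Since $\Pi = \Pi_0 \rtimes \langle \tau \rangle$, we have $D = D_\infty \rtimes_\beta \Z$, where $D_\infty = C^*(T) \rtimes \Pi_0$ and $\beta = \Ad w_\tau^*$. The group $\Pi_0$ preserves each $\FF_k$, so the subalgebras
\[ D_k = \clspan \{ y w_g : y \in \FF_k,\ g \in \Pi_0 \} \]
are increasing with dense union in $D_\infty$. Write $U_a$ for the partial unitary $p_a w_{z_a}$.

We first identify $D_k$. For each $v$, the vertices of level $k$ over $v$ form one $\Pi_0$-orbit, which is non-empty because $\chi(\tau) = 1$. Choose a set $L$ of representatives of these orbits. For $a, b \in L$ and $g \in \Pi_0$, Lemma~\ref{lem:filtration} gives
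\[ p_a \FF_k w_g p_b = p_a \FF_k p_{gb} w_g =
\begin{cases} \C p_a w_g & \text{if } a = b \text{ and } g \in \langle z_a \rangle, \\ 0 & \text{otherwise.} \end{cases} \]
So $C_k = \bigoplus_{a \in L} C^*(U_a)$ is hereditary in $D_k$. It is full, since the ideal it generates contains every $p_c$ with $\lev(c) = k$, and hence contains $\FF_k$.

The canonical expectation of $C^*(T) \rtimes_r \Pi_0$ onto $C^*(T)$ kills all non-zero powers of $U_a$. So it induces Haar measure on the spectrum of the image of $U_a$, and this spectrum must be $\T$. It follows that $C_k \cong C_0(\Gamma^0 \times \T)$, and that the quotient map $D_\infty \to C^*(T) \rtimes_r \Pi_0$ is injective on $C_k$. By (F1) it is injective on each $D_k$, and hence on $D_\infty$. The canonical expectation $D \to D_\infty \to C^*(T)$ is therefore a composite of two faithful expectations, so $D = C^*(T) \rtimes_r \Pi$. Applying (F3) to $D_k$, $D_\infty$ and $D$ in turn shows that $D$ is nuclear and satisfies the UCT.

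By (F1), both $K_0(D_k)$ and $K_1(D_k)$ are copies of $\Z[\Gamma^0]$. The basis element $v$ corresponds to $[p_a]$ and to $[U_a]$ respectively, for any $a$ of level $k$ over $v$. The choice of $a$ is immaterial, because the partial isometry $w_g p_a \in D_k$ conjugates $U_a$ to $U_{ga}$ for $g \in \Pi_0$.

We compute these classes in $D_{k+1}$. Let $e$ be an edge with range $v$ and label $(n,m)$, and let $f$ be an edge over $e$ with range $a$ and source $b$. The partial isometries $\omega_j = w_{z_a}^j t_f \in D_{k+1}$ have initial projection $p_b$. For $0 \leq j < n$, their range projections are the $t_{f'} t_{f'}^*$ with $f'$ over $e$ and $r(f') = a$. Call the sum of these $q_e$. Using \eqref{eq:BS}, we have
\[ U_a \omega_j = \omega_{j+1} \qquad \text{and} \qquad \omega_n = t_f w_{z_b}^m = \omega_0 U_b^m. \]
So $U_a$ commutes with $q_e$, and the matrix of $U_a q_e$ with respect to $\omega_0, \dots, \omega_{n-1}$ is a permutation matrix times $\operatorname{diag}(p_b, \dots, p_b, U_b^m)$. Thus $[q_e] = n [p_b]$ and $[U_a q_e] = m [U_b]$. Since $p_a = \sum_{r(e) = v} q_e$, the inclusion $D_k \subseteq D_{k+1}$ induces $N$ on $K_0$ and $M$ on $K_1$.

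The automorphism $\beta$ maps $D_{k+1}$ onto $D_k$ and matches up the bases. As an endomorphism of $D_{k+1}$, it therefore induces $N$ on $K_0$. So on $K_0(D_\infty) = \varinjlim (\Z[\Gamma^0], N)$, the map $1 - K_0(\beta)$ is the limit of the maps $1 - N$. Direct limits are exact, and $N$ acts as the identity on both $\ker(1 - N)$ and $\coker(1 - N)$. Hence $1 - K_0(\beta)$ has the same kernel and cokernel as $1 - N$. The same holds for $1 - K_1(\beta)$ and $1 - M$, and (F4) completes the proof.
\end{proof}

Recall that $\Gamma_+$ is \textit{strongly connected} if there is a directed path from each vertex to each other vertex.

\begin{prop} \label{prop:criterion}
Suppose that $\Gamma_+$ is strongly connected, has infinitely many vertices, and has a loop $\ell$ labelled $(2,1)$. Then $C^*(\GG_+)$ and $C_0(\partial T) \rtimes \Pi$ are stable UCT Kirchberg algebras.
\end{prop}

\begin{proof}
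Put $B = C_0(\partial T) \rtimes_r \Pi$. By Propositions~\ref{prop:boundary}, \ref{prop:corner} and~\ref{prop:structure}, the two algebras in the statement and $B$ are all Morita equivalent to $D$, which is nuclear and satisfies the UCT. All of them are separable. By (F1), (F3) and (F5), it suffices to show that $B$ is simple and purely infinite, and that the two algebras are non-unital.

Lifting directed paths from $\Gamma_+$ shows that
\begin{equation} \label{eq:translate}
\text{for all } a, b \in T^0 \text{ there is } g \in \Pi \text{ with } a \leq gb.
\end{equation}
So each cylinder contains a translate of every other. Hence every orbit in $\partial T$ is dense, and every $1_{Z(a)}$ is full in $B$. Let $o = r(\tilde \ell)$. As $\tau_\ell o$ is one of at least two children of $o$, we have $\tau_\ell Z(o) \subsetneq Z(o)$. So $1_{Z(o)}$ is an infinite projection, and by \eqref{eq:translate} so is every $1_{Z(a)}$.

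Next we find a point of $\partial T$ with trivial stabiliser. The rays from $o$ whose edges all lie over $\ell$ define an uncountable set $\Omega \subseteq \partial T$. Suppose that $g \neq 1$ fixes the class of such a ray $(a_i)$. Comparing levels gives $g a_i = a_{i + \chi(g)}$ for large $i$. By \eqref{eq:BS}, the stabiliser of $a_i$ is generated by $z_o^{2^i}$. These groups decrease to $\{1\}$, so $\chi(g) \neq 0$. If $g$ also fixed the class of a second such ray $(b_i)$, then the distance from $a_i$ to $b_i$ would be eventually periodic, whereas it tends to infinity. So each $g \neq 1$ fixes at most one point of $\Omega$. As $\Pi$ is countable, some point has trivial stabiliser. Its orbit is dense, so such points are dense.

Let $E \colon B \to C_0(\partial T)$ be the canonical faithful expectation, and let $y \in B$ be positive and non-zero. Scale $y$ so that $\|E(y)\| = 1$, and choose a finite sum $y' = \sum_{g \in J} \varphi_g w_g$ with $\varphi_g \in C_0(\partial T)$ and $\|y - y'\| < 1/4$. The open set where $E(y) > 3/4$ contains a point with trivial stabiliser. So it contains a cylinder $Z$ with $gZ \cap Z = \emptyset$ for all $g \in J \setminus \{1\}$. For $q = 1_Z$ we have $q y' q = q E(y') q$, and therefore
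\[ \| q y q - q E(y) q \| < 1/2 \qquad \text{and} \qquad q y q \geq q/4. \]
Taking the inverse in $qBq$, the element $y^{1/2} (qyq)^{-1/2}$ is a partial isometry with initial projection $q$ and range projection in $\overline{yBy}$. Thus every non-zero hereditary subalgebra of $B$, and in particular every non-zero ideal, contains a full infinite projection. So $B$ is simple and purely infinite.

The algebra $C^*(\GG_+)$ is non-unital, since the $u_{v,1}$ are infinitely many non-zero orthogonal projections whose finite sums form an approximate identity. For the crossed product we must show that $\partial T$ is not compact, that is, that the cylinders of a finite subtree $T'$ never cover it. Let $b$ be a vertex of least level in $T'$. Applying \eqref{eq:translate} to $\tau_\ell o$ and $b$ gives a translate $a$ of $o$ with $a < b$. As $a$ has at least two children, it has a child $c \notin [a,b]$, and $Z(c) \cap Z(b) = \emptyset$. The geodesic $[a,b]$ meets $T'$ only in $b$, so $b \in [c,d]$ for every vertex $d$ of $T'$. Lemma~\ref{lem:cylinders}(2) now gives $Z(c) \cap Z(d) \subseteq Z(c) \cap Z(b) = \emptyset$ for all such $d$, as required.
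\end{proof}

\subsection{A graph with prescribed $K$-theory} \label{subsec:construction}

It remains to choose the labels. We allow parallel edges, which removes the need for $N$ and $M$ to have the same zero entries.

\begin{construction} \label{con:graph}
Let $A_0$ and $A_1$ be countable abelian groups. Choose surjections $\Z[\N] \to A_0$ and $\Z[\N] \to A_1$, each killing infinitely many basis elements. Their kernels are free of countably infinite rank. So there are row-finite integer matrices $R$ and $S$, acting injectively on $\Z[\N]$, with $\coker R \cong A_0$ and $\coker S \cong A_1$. Define a row-finite matrix $Y$ by
\[ Y_{ij} = \begin{cases} 2 + |R_{ij}| & \text{if } R_{ij} \neq 0, \text{ or } S_{ij} \neq 0, \text{ or } |i - j| \leq 1, \\ 0 & \text{otherwise.} \end{cases} \]
Let $\Gamma^0 = \N \times \{0,1\}$, and consider the block matrices
\[ N = \begin{pmatrix} 2I & Y + R \\ I & I + Y \end{pmatrix}, \qquad M = \begin{pmatrix} I & S \\ I & I \end{pmatrix}. \]
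Each pair $(n,m) = (N_{v,v'}, M_{v,v'})$ is $(0,0)$, is $(1,1)$, or has $n \geq 2$. Draw the following edges with range $v$ and source $v'$:
\begin{itemize}
\item none, if $(n,m) = (0,0)$;
\item one, labelled $(n,m)$, if $m \neq 0$;
\item two, labelled $(1,1)$ and $(n-1,-1)$, if $m = 0$ and $n \geq 2$.
\end{itemize}
The result is a countable, row-finite directed graph of infinite cyclic groups $\GG_+$ with matrices $N$ and $M$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:kirchberg}]
The groups $A_i = K_i(A)$ are countable, as $A$ is separable. Let $\GG_+$ be given by Construction~\ref{con:graph}, and fix any base vertex. There are edges in both directions between $(i,0)$ and $(i,1)$, and between $(i,1)$ and $(i+1,1)$. So $\Gamma_+$ is strongly connected and has no sources. It also has a loop labelled $(2,1)$ at each $(i,0)$. By Proposition~\ref{prop:criterion}, both $C^*(\GG_+)$ and $C_0(\partial T) \rtimes \Pi$ are stable UCT Kirchberg algebras.

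We have
\[ N - 1 = \begin{pmatrix} I & I \\ 0 & I \end{pmatrix} \begin{pmatrix} 0 & R \\ I & 0 \end{pmatrix} \begin{pmatrix} I & Y \\ 0 & I \end{pmatrix}, \qquad M - 1 = \begin{pmatrix} 0 & S \\ I & 0 \end{pmatrix}, \]
and the triangular factors are automorphisms of $\Z[\Gamma^0]$. So $1 - N$ and $1 - M$ are injective, with cokernels $A_0$ and $A_1$. Proposition~\ref{prop:structure} gives $K_i(D) \cong K_i(A)$ for $i = 0, 1$. Both algebras are Morita equivalent to $D$, so both are isomorphic to $A$ by (F6).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
R.~J. Archbold and J.~S. Spielberg.
Topologically free actions and ideals in discrete $C^*$-dynamical systems.
{\em Proc. Edinburgh Math. Soc. (2)}, 37:119--124, 1994.

\bibitem{Bass}
H.~Bass.
Covering theory for graphs of groups.
{\em J. Pure Appl. Algebra}, 89:3--47, 1993.

\bibitem{Brown}
L.~G. Brown.
Stable isomorphism of hereditary subalgebras of $C^*$-algebras.
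{\em Pacific J. Math.}, 71:335--348, 1977.

\bibitem{BGR}
L.~G. Brown, P.~Green, and M.~A. Rieffel.
Stable isomorphism and strong Morita equivalence of $C^*$-algebras.
{\em Pacific J. Math.}, 71:349--363, 1977.

\bibitem{BMPST}
N.~Brownlowe, A.~Mundey, D.~Pask, J.~Spielberg, and A.~Thomas.
$C^*$-algebras associated to graphs of groups.
{\em Adv. Math.}, 316:114--186, 2017.

\bibitem{BSTW}
N.~Brownlowe, J.~Spielberg, A.~Thomas, and V.~Wu.
Group actions on multitrees and the $K$-theory of their crossed products, 2023.
arXiv:2311.05285.

\bibitem{BK}
A.~Buss and J.~Kranz.
On groupoids beyond partial actions, inner amenability, and models for Kirchberg algebras, 2026.
arXiv:2604.17921.

\bibitem{Combes}
F.~Combes.
Crossed products and Morita equivalence.
{\em Proc. London Math. Soc. (3)}, 49:289--306, 1984.

\bibitem{CEL}
J.~Cuntz, S.~Echterhoff, and X.~Li.
On the $K$-theory of crossed products by automorphic semigroup actions.
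{\em Q. J. Math.}, 64:747--784, 2013.

\bibitem{Katsura}
T.~Katsura.
A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras. IV. Pure infiniteness.
{\em J. Funct. Anal.}, 254:1161--1187, 2008.

\bibitem{Katsura2}
T.~Katsura.
A construction of actions on Kirchberg algebras which induce given actions on their $K$-groups.
{\em J. Reine Angew. Math.}, 617:27--65, 2008.

\bibitem{Kirchberg}
E.~Kirchberg.
The classification of purely infinite $C^*$-algebras using Kasparov's theory.
Preprint, 1994.

\bibitem{KP}
A.~Kumjian and D.~Pask.
$C^*$-algebras of directed graphs and group actions.
{\em Ergodic Theory Dynam. Systems}, 19:1503--1519, 1999.

\bibitem{LS}
M.~Laca and J.~Spielberg.
Purely infinite $C^*$-algebras from boundary actions of discrete groups.
{\em J. Reine Angew. Math.}, 480:125--139, 1996.

\bibitem{MR}
A.~Mundey and A.~Rennie.
A Cuntz--Pimsner model for the $C^*$-algebra of a graph of groups, 2020.
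arXiv:2005.06141.

\bibitem{Okayasu}
R.~Okayasu.
$C^*$-algebras associated with the fundamental groups of graphs of groups.
{\em Math. Scand.}, 97:49--72, 2005.

\bibitem{PR}
D.~Pask and I.~Raeburn.
On the $K$-theory of Cuntz--Krieger algebras.
{\em Publ. Res. Inst. Math. Sci.}, 32:415--443, 1996.

\bibitem{Phillips}
N.~C. Phillips.
A classification theorem for nuclear purely infinite simple $C^*$-algebras.
{\em Doc. Math.}, 5:49--114, 2000.

\bibitem{PV}
M.~Pimsner and D.~Voiculescu.
Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras.
{\em J. Operator Theory}, 4:93--118, 1980.

\bibitem{Raeburn}
I.~Raeburn.
{\em Graph algebras}, volume 103 of {\em CBMS Regional Conference Series in Mathematics}.
Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Rordam}
M.~R{\o}rdam.
Classification of nuclear, simple $C^*$-algebras.
In volume 126 of {\em Encyclopaedia Math. Sci.}, pages 1--145. Springer, Berlin, 2002.

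\bibitem{RS}
J.~Rosenberg and C.~Schochet.
The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor.
{\em Duke Math. J.}, 55:431--474, 1987.

\bibitem{Serre}
J.-P. Serre.
{\em Trees}.
Springer, Berlin, 1980.

\bibitem{Spielberg}
J.~Spielberg.
Graph-based models for Kirchberg algebras.
{\em J. Operator Theory}, 57:347--374, 2007.

\bibitem{Tu}
J.-L. Tu.
La conjecture de Baum--Connes pour les feuilletages moyennables.
{\em $K$-Theory}, 17:215--264, 1999.

\bibitem{Wu}
V.~Wu.
$C^*$-algebras associated to directed graphs of groups, and models of Kirchberg algebras, 2024.
arXiv:2403.02849.

\bibitem{Zhang}
S.~Zhang.
Certain $C^*$-algebras with real rank zero and their corona and multiplier algebras. I.
{\em Pacific J. Math.}, 155:169--197, 1992.

\end{thebibliography}

\end{document}
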